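\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\newtheorem{theo}{Theorem}[section]
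\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{The growth of torsion in products of Drinfeld modules\\ and of Anderson modules of CM type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrulefill

\bigskip

\noindent\textbf{Abstract:} Let $E$ be a product of Drinfeld modules of generic characteristic over a global function field $K$ of characteristic $p$. We determine the optimal exponent $\gamma$ in the bound $|E(L)_{\tors}|\ll[L:K]^{\gamma+\varepsilon}$ for finite extensions $L/K$. Anderson modules with complex multiplication, of any dimension, are also allowed as factors. The exponent is a rational number, computed from the $p$-adic elementary divisors of a matrix of weights.

\medskip

\noindent It follows that the Hindry--Ratazzi formula for abelian varieties does not carry over to Drinfeld modules, whatever the value of $p$. For a product of $s$ pairwise non-isogenous CM elliptic curves the exponent is less than $2$. For Drinfeld modules it can grow like a power of $s$.

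\bigskip

\hrulefill

\bigskip

\noindent\textit{Classification:} 11G09, 11F80, 11R58

\section{Introduction and results}

Let $Q$ be a global function field with constant field $\F_q$ of characteristic $p$, let $\infty$ be a place of $Q$, and let $A$ be the ring of functions regular outside $\infty$. Let $K$ be a finite extension of $Q$ and $E$ an abelian Anderson $A$-module over $K$, for instance a product of Drinfeld modules. The structure map is always the inclusion $A\subset K$, so the characteristic is generic. Over each finite extension $L$ of $K$ the module $E$ has finitely many torsion points, and two questions arise about their number. One can ask for a bound that is uniform in $E$, as in Poonen \cite{poonen}. One can also fix $E$ and ask how fast the number grows with $[L:K]$. This article is about the second question. Its answer gives the lower bounds for Galois orbits that are used in problems of Manin--Mumford type \cite{bns,mm}.

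\medskip

\noindent The constants implied by $\ll$ may depend on $E/K$ and on the exponent, but not on $L$. Put
\[\gamma(E)=\inf\bigl\{x>0\ :\ |E(L)_{\tors}|\ll[L:K]^x\text{ for all finite }L/K\bigr\}.\]
For a single Drinfeld module this number is known.

\begin{theo}[Breuer \cite{breuer}]
If $\varphi$ is a Drinfeld module of rank $r$, then $\gamma(\varphi)=\frac1r\rk_A\End_{\Kb}(\varphi)$.
\end{theo}

\noindent Breuer also finds the exact power of $\log\log[L:K]$ in the bound. In higher dimension the results known to us give polynomial bounds without determining the exponent. For a product one multiplies Breuer's bounds, as in \cite{bns}. For general Anderson modules there is an argument by reduction in \cite{mm}.

\medskip

\noindent The corresponding problem for abelian varieties over number fields is solved. Ratazzi \cite{ratazzi} expressed the exponent of a CM abelian variety without repeated factors in terms of the weights of its Mumford--Tate torus. Hindry and Ratazzi \cite{hr} proposed, for $B=\prod B_i^{n_i}$ with the $B_i$ geometrically simple and pairwise non-isogenous, the formula
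\begin{equation}\label{HR}
\gamma(B)=\max_{J\neq\emptyset}\frac{\sum_{i\in J}2n_i\dim B_i}{\dim G_J},
\end{equation}
where $G_J$ is the Mumford--Tate group of $\prod_{i\in J}B_i$. Le Fourn, Lombardo and Zywina \cite{llz} proved it with $G_J$ the $\ell$-adic monodromy group. The following case will serve for comparison.

\begin{theo}[Hindry--Ratazzi \cite{hr}]\label{thr}
A product of $s$ pairwise non-isogenous CM elliptic curves has exponent $2s/(s+1)$.
\end{theo}

\noindent We compute $\gamma(E)$ for every product of Drinfeld modules, and for a larger class. The answer is not the analogue of \eqref{HR}. The reason is the identity $(1+z)^p=1+z^p$: raising a character to the power $p$ does not change the dimension of its algebraic image, but it multiplies the depth of every congruence by $p$.

\begin{defi}\label{normal}
A product $E=\prod_{i=1}^sE_i^{n_i}$ of non-zero abelian Anderson $A$-modules is \emph{in normal form} if the following holds over $\Kb$. Each $E_i$ has an action of the integral closure $O_i$ of $A$ in a finite separable extension $F_i/Q$. Writing its rank as $r_i=h_i[F_i:Q]$, we are in one of two cases:
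\begin{enumerate}
\item $h_i=1$, and $E_i$ has any dimension (the \emph{CM case});
\item $h_i\geq2$, and $E_i$ is a Drinfeld module with $\End_{\Kb}(E_i)=O_i$ that is isogenous to no other $E_j$.
\end{enumerate}
\end{defi}

\noindent Every product of Drinfeld modules can be brought explicitly into normal form without changing $\gamma$, even if some endomorphism fields are inseparable over $Q$ (Lemma \ref{reduction}).

\medskip

\noindent Fix a finite Galois extension $K_0/Q$ in $\Kb$ into which all the $F_i$ embed. Put $\G=\Gal(K_0/Q)$ and $X=\Z^{\G}$. Let $I$ be the set of pairs $(i,\theta)$ with $\theta\in\Hom_Q(F_i,K_0)$. Let $d_i(\theta)$ be the dimension of the generalized $\theta$-eigenspace of $O_i$ on $\Lie E_i$. The \emph{weights} of $E$ are the non-zero vectors $\chi_{i,\theta}\in X$ given by
\[\chi_{i,\theta}(\sigma)=d_i(\sigma^{-1}\theta).\]
For a Drinfeld module, the action on $\Lie E_i$ identifies $F_i$ with a subfield of $K_0$, and the $\chi_{i,\theta}$ are the indicator functions of the cosets of $\Gal(K_0/F_i)$.

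\begin{defi}\label{prank}
Let $(\chi_\iota)_{\iota\in I}$ be a finite family in a lattice $X$ of rank $b$, and let $m\in\R_{\geq0}^I$. The \emph{$p$-adic rank} of the family with coefficients $m$ is
\[\Phi(m)=\inf_{y_1,\dots,y_b}\ \sum_{j=1}^b\ \max_{\iota\in I}\ m_\iota\,|\langle\chi_\iota,y_j\rangle|_p,\]
where $y_1,\dots,y_b$ runs over the bases of the $\Z_{(p)}$-module $\Hom(X,\Z_{(p)})$ and $|p|_p=1/p$.
\end{defi}

\noindent Gaussian elimination computes $\Phi(m)$ (Lemma \ref{pivot}). If all $m_\iota$ equal $1$, then $\Phi(m)=\sum_j|e_j|_p$, where the $e_j$ are the non-zero elementary divisors of the family. The ordinary rank would count each $e_j$ as $1$.

\begin{defi}\label{defalpha}
For $E$ in normal form and $m\in\R^I_{\geq0}$, put
\[\mu(m)=\sum_{(i,\theta)}n_ih_i\,m_{i,\theta},\qquad
\delta(m)=\sum_{(i,\theta)}(h_i^2-1)\,m_{i,\theta}+\Phi(m),\qquad
\alpha(E)=\sup_{m\neq0}\frac{\mu(m)}{\delta(m)}.\]
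\end{defi}

\noindent Our main result is the following.

\begin{theo}\label{main}
If $E$ is in normal form, then $\gamma(E)=\alpha(E)$.
\end{theo}

\noindent The supremum reduces to a finite computation.

\begin{prop}\label{finite}
The supremum defining $\alpha(E)$ is attained at a vector with $m_{i,\theta}=m_i$ independent of $\theta$ and $m_i\in\{0,1,p,p^2,\dots\}$. The $m_i$ are bounded effectively in terms of the weights. In particular $\gamma(E)$ is rational.
\end{prop}

\noindent To compare with \eqref{HR}, let $X_J\subset X$ be generated by the $\chi_{i,\theta}$ with $i\in J$, and put
\[\alpha_0(E)=\max_{\emptyset\neq J\subset\{1,\dots,s\}}\ \frac{\sum_{i\in J}n_ir_i}{\rk X_J+\sum_{i\in J}[F_i:Q](h_i^2-1)}.\]
For Drinfeld modules the denominator is the dimension of the monodromy group of $\prod_{i\in J}E_i$ (Remark \ref{monodromy}). So $\alpha_0(E)$ is the value that \eqref{HR} predicts.

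\begin{cor}\label{saturated}
We have $\gamma(E)\geq\alpha_0(E)$, with equality if no $X/X_J$ has $p$-torsion. In particular, for pairwise non-isogenous Drinfeld modules $E_i$ with $\End_{\Kb}(E_i)=A$,
\[\gamma\Bigl(\prod E_i^{n_i}\Bigr)=\max_{J\neq\emptyset}\frac{\sum_{i\in J}n_ir_i}{1+\sum_{i\in J}(r_i^2-1)}.\]
\end{cor}

\noindent In general the prediction is wrong by an unbounded factor.

\begin{theo}\label{failure}
Let $A$ be arbitrary, $n\geq1$ and $s=(p^n-1)/(p-1)$. There is a product $E$ of $s$ pairwise non-isogenous CM Drinfeld $A$-modules of rank $p$ such that
\[\alpha_0(E)<\frac p{p-1}\qquad\text{and}\qquad\gamma(E)\geq\frac1p\Bigl(\frac p{\beta}\Bigr)^n,\quad\text{where }\beta=\sum_{j=0}^{p-1}p^{-j/(p-1)}<p.\]
\end{theo}

\noindent In rank two, Theorem \ref{thr} becomes the following statement.

\begin{theo}\label{ranktwo}
Let $E$ be a product of $s$ Drinfeld modules of rank $2$ with complex multiplication by distinct separable quadratic extensions $F_1,\dots,F_s$ of $Q$.
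\begin{enumerate}
\item If $p$ is odd, then $\gamma(E)=2s/(s+1)$.
\item If $p=2$ and the $F_i$ are the $2^n-1$ quadratic subfields of a Galois extension with group $(\Z/2\Z)^n$, then
\[\gamma(E)=\frac{2^{n+1}-2}{2(3/2)^n-1}.\]
\item If $p=2$, then $\gamma(E)\leq6\,s^{\log_2(4/3)}$ in all cases. The exponent $\log_2(4/3)$ is optimal.
\end{enumerate}
\end{theo}

\noindent For $n=2$ the second formula gives $12/7$, whereas three CM elliptic curves give $3/2$.

\begin{rem}
Let $C$ be the Carlitz module and $E=\prod_iC^{\otimes d_i}$. Then $X=\Z$, $\chi_i=d_i$ and $\Phi(m)=\max_im_i|d_i|_p$. Hence $\gamma(E)=\sum_i|d_i|_p^{-1}$. For $C\times C^{\otimes p}$ the value $p+1$ is reached only on the ray through $(1,p)$. So in Proposition \ref{finite} one cannot restrict to vectors with entries $0$ and $1$.
\end{rem}

\noindent We do not treat arbitrary Anderson modules. A natural next case is the following.

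\medskip

\noindent\textbf{Question:} Is there a similar formula for the modules obtained from Drinfeld modules by tensor, symmetric and exterior powers?

\medskip

\noindent\textbf{Plan of the article:} Section \ref{s2} recalls the results that we use. Section \ref{s3} studies $\Phi$ and proves Proposition \ref{finite}. Section \ref{s4} describes the Galois image of a product. The inequality $\alpha(E)\leq\gamma(E)$ is proved in Section \ref{s5}, and the opposite one in Sections \ref{s6} and \ref{s7}. As in \cite{ratazzi}, the upper bound is obtained prime by prime, from the index of a subgroup of a torus defined by congruences on the weights. The new point is the computation of that index in characteristic $p$ (Lemma \ref{index} and Proposition \ref{torus}). Section \ref{s8} proves Corollary \ref{saturated} and Theorems \ref{failure} and \ref{ranktwo}.

\section{Reminders on Drinfeld modules and Anderson modules}\label{s2}

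\subsection{The normal form}

General references are \cite{anderson,goss,hj}. In generic characteristic the torsion points are separable over $K$. So $\gamma(E)$ depends only on the action of $G_K=\Gal(K^{\mathrm{sep}}/K)$ on the set $E_{\tors}$. It does not change when $K$ is replaced by a finite extension. Nor does it change when a Drinfeld factor is replaced by an isogenous one, since isogenies have finite kernels and exist in both directions.

\begin{lem}\label{reduction}
Every product of Drinfeld modules has the same exponent $\gamma$ as a product of Drinfeld modules in normal form.
\end{lem}

\begin{proof}
Let $\varphi$ be a factor. Then $F=\End_{\Kb}(\varphi)\otimes_AQ$ is a field with a single place above $\infty$. After an isogeny, $\End_{\Kb}(\varphi)$ is the maximal order $O_F$, and $\varphi$ is a Drinfeld $O_F$-module \cite[\S4.7]{goss}. Let $p^e$ be the inseparable degree of $F/Q$, so that $F'=F^{p^e}$ is the maximal separable subextension. Define a Drinfeld $O_{F'}$-module $\varphi'$ by
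\[\varphi'_{a^{p^e}}(x^{p^e})=\varphi_a(x)^{p^e}\qquad(a\in O_F).\]
Its endomorphism ring as an $A$-module is commutative, so it equals its endomorphism ring as an $O_{F'}$-module, which is $O_{F'}$. The map $x\mapsto x^{p^e}$ is a $G_K$-equivariant bijection $\varphi_{\tors}\to\varphi'_{\tors}$. Replace each $\varphi$ by $\varphi'$, and then collect the isogenous factors.
\end{proof}

\noindent From now on $E$ is in normal form, $K$ contains $K_0$, and the actions of the $O_i$ are defined over $K$. A hat denotes profinite completion. The Tate modules give representations $\rho_i:G_K\to\GL_{h_i}(\widehat O_i)$. For a prime $\lambda$ of $A$ we write $|\lambda|=|A/\lambda|$, and a subscript $\lambda$ on a ring means $\otimes_AA_\lambda$.

\subsection{Determinants}

Let $\OO$ be the integral closure of $A$ in $K_0$. Define the reflex norm $\Nm_i:\widehat\OO^\times\to\widehat O_i^\times$ by
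\[\Nm_i(u)=\prod_\theta\theta^{-1}\bigl(\Nm_{K_0/\theta F_i}(u)\bigr)^{d_i(\theta)}.\]
For each $\lambda$ fix an embedding of $K_0$ in an algebraic closure of $Q_\lambda$. For $\chi\in X$ and $u\in\OO_\lambda^\times$ put $\chi(u)=\prod_\sigma\sigma(u)^{\chi(\sigma)}$. Then
\begin{equation}\label{weights}
\theta(\Nm_i(u))=\chi_{i,\theta}(u).
\end{equation}
The next lemma is a form of the reciprocity law of complex multiplication.

\begin{lem}\label{cm}
After a finite extension of $K$ the following holds. The image under $(\det\rho_i)_i$ of the closed subgroup generated by all inertia groups is $(\Nm_i)_i(W)$, for an open subgroup $W$ of $\widehat\OO^\times$.
\end{lem}

\begin{proof}
Let $\Fr$ be the $q$-Frobenius on the second factor of $O_i\otimes_{\F_q}\Kb$. The motive $M$ of $E_i$ is locally free of rank $h_i$ over this ring. The cokernel of its structure map $\Fr^*M\to M$ is dual to $\Lie E_i$. So the structure map of $\det M$ has divisor $\sum_\theta d_i(\theta)[\theta]$.

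Choose a place $\infty'$ of $F_i$ above $\infty$, and let $A'\subset O_i$ be the ring of functions regular outside $\infty'$. For each $\theta$ choose a rank one Drinfeld $A'$-module $\varphi_\theta$ over $\Kb$ with structure map $\theta$. Let $M_\theta$ be its motive, with coefficients extended to $O_i$. Its divisor is $[\theta]$. Hence the structure map of $D=\det M\otimes\bigotimes_\theta M_\theta^{-d_i(\theta)}$ is bijective.

We claim that $D$ comes from $\overline\F_q$. Extend it to a line bundle on the complete curve, with class $x$ in the Picard scheme. Then $\Fr(x)-x$ is the class of a divisor supported above $\infty$, so it is an $\overline\F_q$-point. As $\Fr-1$ is \'etale, $x$ is an $\overline\F_q$-point too. The structure map then differs from one defined over $\overline\F_q$ by a global unit on the complete curve. By Lang's theorem this unit has the form $\Fr(c)/c$, and rescaling removes it. This proves the claim. After enlarging $K$, the Galois character of $D$ is therefore unramified everywhere.

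The Galois realization of motives commutes with tensor operations. So on inertia groups $\det\rho_i$ agrees with $\prod_\theta\rho_{\varphi_\theta}^{d_i(\theta)}$. Now use explicit class field theory \cite{drinfeld,hayes}. Once $K$ is large, a unit id\`ele $u$ of $K$ acts on the torsion of $\varphi_\theta$ through the inverse of $\theta^{-1}\Nm_{K/\theta F_i}(u)$, the component at $\infty'$ being omitted. Thus $u$ acts on $\det\rho_i$ by $\Nm_i(\Nm_{K/K_0}u)^{-1}$, the components above $\infty$ being omitted. Take $W=\Nm_{K/K_0}(\widehat O_K^\times)$, where $O_K$ is the integral closure of $A$ in $K$. This subgroup is open.
\end{proof}

\subsection{Galois representations of Drinfeld modules}

Let $\varphi$ be a Drinfeld $O$-module of rank $h$ and generic characteristic over $K$, where $O$ is one of the $O_i$. We use the following results.

\begin{theo}[Pink--R\"utsche \cite{pr}]\label{open}
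If $\End_{\Kb}(\varphi)=O$, the image of $G_K$ in $\GL_h(\widehat O)$ is open.
\end{theo}

\begin{theo}[Taguchi \cite{taguchi}, Tamagawa \cite{tamagawa}]\label{tate}
Two Drinfeld $O$-modules over $K$ whose rational Tate modules at one prime of $O$ are isomorphic as representations of $G_K$ are isogenous.
\end{theo}

\begin{theo}[\cite{gekeler}, {\cite[\S4.12]{goss}}]\label{frob}
Let $v$ be a place of good reduction, above the prime $\fp$ of $O$. For $\fl\neq\fp$, the characteristic polynomial of $\mathrm{Frob}_v$ on the $\fl$-adic Tate module lies in $O[T]$ and is independent of $\fl$. Its constant term generates $\fp^{f}$, where $f$ is the residue degree of $v$ over $\fp$. All its roots have the same absolute value above $\infty$.
\end{theo}

\begin{theo}[Pink {\cite[Corollary 0.3]{pink}}]\label{rigid}
Let $k,k'$ be non-archimedean local fields and $h,h'\geq2$. Let $f$ be a topological isomorphism from an open compact subgroup of $\PGL_{h}(k)$ onto one of $\PGL_{h'}(k')$. Then $h=h'$, and $f$ is the composite of an isomorphism of local fields $k\to k'$, a conjugation, and possibly the inverse transpose.
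\end{theo}

\noindent The same description holds for isomorphisms $\PGL_h(k)\simeq\PGL_{h'}(k')$ when $k$ and $k'$ are large finite fields \cite[Chapter IV]{dieudonne}.

\section{The $p$-adic rank and the invariant $\alpha(E)$}\label{s3}

\subsection{Diagonalization}

In this subsection and the next, $(\chi_\iota)_{\iota\in I}$ is any finite family in $X=\Z^b$. A \emph{seminorm} is a map $\omega:X\otimes\Q\to\R_{\geq0}$ with $\omega(\chi+\chi')\leq\max(\omega(\chi),\omega(\chi'))$ and $\omega(a\chi)=|a|_p\,\omega(\chi)$.

\begin{lem}\label{pivot}
Let $m\in\R_{\geq0}^I$. There are $\psi_1,\dots,\psi_b\in X$, forming a basis of $X\otimes\Z_{(p)}$, and real numbers $\nu_j\geq0$ such that
\begin{equation}\label{diag}
\max_\iota m_\iota\,\omega(\chi_\iota)=\max_j\nu_j\,\omega(\psi_j)\qquad\text{for every seminorm }\omega.
\end{equation}
For any such choice, $\Phi(m)=\sum_j\nu_j$, and the number of non-zero $\nu_j$ is the rank of $\{\chi_\iota:m_\iota>0\}$.
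\end{lem}

\begin{proof}
We argue by induction on $b$, allowing vectors in $\Z_{(p)}^b$. Denominators prime to $p$ can be cleared at the end. Choose $\iota$ and a coordinate $\sigma$ for which $\nu_1=m_\iota|\chi_\iota(\sigma)|_p$ is maximal. If $\nu_1=0$, take any basis and all $\nu_j=0$. Otherwise put
\[\psi_1=\chi_\iota/\chi_\iota(\sigma)\in\Z_{(p)}^b,\qquad\chi'_\kappa=\chi_\kappa-\chi_\kappa(\sigma)\psi_1\quad(\kappa\in I).\]
We have $\nu_1\omega(\psi_1)=m_\iota\omega(\chi_\iota)$, and $m_\kappa\omega(\chi_\kappa-\chi'_\kappa)\leq\nu_1\omega(\psi_1)$ by maximality. The ultrametric inequality gives
\[\max_\kappa m_\kappa\omega(\chi_\kappa)=\max\Bigl(\nu_1\omega(\psi_1),\ \max_\kappa m_\kappa\omega(\chi'_\kappa)\Bigr).\]
The $\chi'_\kappa$ have $\sigma$-coordinate $0$, while $\psi_1$ has $\sigma$-coordinate $1$. The induction hypothesis in the coordinate hyperplane now gives \eqref{diag}.

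Apply \eqref{diag} to $\omega=|\langle\cdot,y\rangle|_p$. It shows that the $\chi_\iota$ with $m_\iota>0$ and the $\psi_j$ with $\nu_j>0$ have the same annihilator, hence the same rank. It also shows that the sum in Definition \ref{prank} equals $\sum_k\max_j\nu_j|\langle\psi_j,y_k\rangle|_p$. For the basis dual to $(\psi_j)$ this is $\sum\nu_j$. For any basis, the matrix $(\langle\psi_j,y_k\rangle)$ is invertible modulo $p$. So some permutation selects only unit entries, and the sum is at least $\sum\nu_j$.
\end{proof}

\subsection{The $p$-adic rank as an index}

Let $O$ be the valuation ring of a local field of characteristic $p$, with uniformizer $\varpi$, valuation $\val$ and residue field of cardinality $N$. Put $U=(1+\varpi O)^b$. View each $\chi\in X$ as a monomial map on $U$, and put
\[U(m)=\{u\in U:\ \val(\chi_\iota(u)-1)\geq m_\iota\text{ for all }\iota\}.\]

\begin{lem}\label{index}
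We have $N^{\Phi(m)-b}\leq[U:U(m)]\leq N^{\Phi(m)}$.
\end{lem}

\begin{proof}
If $\val(z)>0$ and $a$ is a non-zero integer, then $\val((1+z)^a-1)=\val(z)/|a|_p$. So for $u\in U$ the function $\omega_u(\chi)=1/\val(\chi(u)-1)$ extends to a seminorm. By \eqref{diag},
\begin{equation}\label{equiv}
\val(\chi_\iota(u)-1)\geq m_\iota\ \text{ for all }\iota\quad\Longleftrightarrow\quad\val(\psi_j(u)-1)\geq\nu_j\ \text{ for all }j.
\end{equation}
As $1+\varpi O$ is a $\Z_{(p)}$-module, $(\psi_1,\dots,\psi_b)$ is an automorphism of $U$. The index is therefore $\prod_{\nu_j>0}N^{\lceil\nu_j\rceil-1}$.
\end{proof}

\noindent The equivalence \eqref{equiv} holds for principal units in any valued field of characteristic $p$, with any normalization of the valuation. Below, $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

\begin{cor}\label{properties}
The function $\Phi$ is continuous, non-decreasing and homogeneous of degree one. Moreover:
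\begin{enumerate}
\item $\Phi(m\vee m')+\Phi(m\wedge m')\leq\Phi(m)+\Phi(m')$;
\item if $f:X\to X'$ is a homomorphism of lattices and $\Phi'$ is the $p$-adic rank of $(f(\chi_\iota))$, then $\Phi'\leq\Phi$.
\end{enumerate}
\end{cor}

\begin{proof}
By definition $\Phi$ is an infimum of non-decreasing, homogeneous, uniformly Lipschitz functions. By Lemma \ref{index}, $\Phi(m)=\lim_{t\to\infty}t^{-1}\log_N[U:U(tm)]$. The first inequality follows from $U(m\vee m')=U(m)\cap U(m')$ and $U(m\wedge m')\supset U(m)U(m')$. For the second, $f$ induces a homomorphism $U'\to U$ under which the inverse image of $U(m)$ is $U'(m)$.
\end{proof}

\subsection{Proof of Proposition \ref{finite}}

The weights are non-zero, so $\delta(m)>0$ for $m\neq0$. By continuity and homogeneity the supremum is attained.

The function $f=\alpha(E)\delta-\mu$ is non-negative, and $f(m\vee m')+f(m\wedge m')\leq f(m)+f(m')$. Its zero set is therefore stable under $\vee$, as in the measuring argument of \cite{cd}. Consider any group of permutations of the coordinates of $X$ which permutes the family of weights and preserves the numbers $n_i,h_i$ attached to them. It preserves $f$. Taking $\vee$ over the orbit of a maximizing vector, we obtain:
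\begin{equation}\label{symmetry}
\text{the supremum is attained at a vector invariant under this group.}
\end{equation}
The group $\G$ acts in this way by left translation, and is transitive on the embeddings of each $F_i$. So we may take $m_{i,\theta}=m_i$.

Only finitely many sequences of pivots can occur in Lemma \ref{pivot}, so only finitely many matrix entries occur. Hence there is an effective $e_0$ such that the pivots are determined by the position of $m$ relative to the hyperplanes $m_i=0$ and $m_i=p^em_j$ with $|e|\leq e_0$. These hyperplanes cut $\R_{\geq0}^s$ into cones on which $\Phi$ is linear. On each cone $\mu/\delta$ is maximal on an extremal ray. On such a ray, any two non-zero coordinates are joined by a chain of equations $m_i=p^em_j$, for otherwise they could be scaled independently. Normalize the smallest non-zero coordinate to be $1$. \hfill$\Box$

\section{The Galois image of a product}\label{s4}

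Let $\Gamma$ be the image of $G_K$ in $\prod_i\GL_{h_i}(\widehat O_i)$, and put $S_i=\SL_{h_i}(\widehat O_i)$.

\begin{prop}\label{big}
The group $\Gamma$ contains an open subgroup of $\prod_iS_i$.
\end{prop}

\noindent The independence of two non-isogenous Drinfeld modules is the subject of the work of Duan and Fang \cite{df}. We include a proof of the statement in the form that we need, with arbitrary ranks and endomorphism rings. The passage from two factors to several is Ribet's commutator argument \cite{ribet}.

\subsection{Normal subgroups}

\begin{lem}\label{normalsub}
Let $h\geq2$, let $O$ be one of the $O_i$, and let $F$ be its field of fractions.
\begin{enumerate}
\item Let $N\subset\GL_h(F_\fl)$ be a subgroup normalized by an open subgroup $V$. If $N$ contains a non-scalar matrix, then $[N,V]$ contains an open subgroup of $\SL_h(F_\fl)$.
\item Let $N\subset\GL_h(\widehat O)$ be a closed subgroup normalized by an open subgroup. Suppose that its projection $N_\fl$ is non-scalar for every $\fl$, and non-scalar modulo $\fl$ for almost every $\fl$. Then $N$ contains an open subgroup of $\SL_h(\widehat O)$.
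\end{enumerate}
\end{lem}

\begin{proof}
1. Let $g\in N$ be non-scalar and put $Y=(\Ad g-1)\mathfrak{gl}_h$. Then $Y$ contains a non-scalar matrix. Otherwise, for $a\neq b$, the nilpotent matrix $ge_{ab}g^{-1}$ would differ from the matrix unit $e_{ab}$ by a scalar, hence equal it, and $g$ would be scalar. The span of the $\Ad(u)Y$ with $u\in V$ is stable under $\GL_h$, by Zariski density. It contains a non-diagonal matrix, hence some $e_{ab}$ by the action of the diagonal torus. So it contains all nilpotent matrices of rank one, and these span $\mathfrak{sl}_h$. For suitable $u_1,\dots,u_k\in V$, the analytic map
\[V^k\to\SL_h(F_\fl),\qquad(x_j)\mapsto\prod_ju_j[g,x_j]u_j^{-1}\]
is therefore a submersion at the identity. Its image lies in $[N,V]$.

2. The group $N$ is normalized by a product $\prod V_\fl$ of open subgroups, with $V_\fl=\GL_h(O_\fl)$ for almost all $\fl$. So it contains the closure $M_\fl$ of $[N_\fl,V_\fl]$, placed in the factor at $\fl$. By part 1, $M_\fl$ is open in $\SL_h(O_\fl)$. For almost all $\fl$ the reduction of $N_\fl$ is a non-central normal subgroup of $\GL_h(O/\fl)$, so $M_\fl$ maps onto $\SL_h(O/\fl)$. Then $\SL_h(O_\fl)/M_\fl$ is a $p$-group. It is trivial, because $\SL_h(O_\fl)$ is perfect when $|O/\fl|>3$.
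\end{proof}

\subsection{Two factors}

\begin{lem}\label{pair}
If $i\neq j$ and $h_i,h_j\geq2$, then $\rho_i(\ker\rho_j)$ contains an open subgroup of $S_i$.
\end{lem}

\begin{proof}
Take $(i,j)=(1,2)$, put $N=\rho_1(\ker\rho_2)$, and suppose that the conclusion fails. We show that $E_1$ and $E_2$ are isogenous. Enlarging $K$ only shrinks $N$. By Theorem \ref{open} we may thus assume that $\Gamma_2=\rho_2(G_K)$ is a product $\prod_\fm\Gamma_{2,\fm}$ of open subgroups, each of them pro-$p$ or equal to $\GL_{h_2}(O_{2,\fm})$.

We view $F_1$ and $F_2$ as subfields of $K$, through their action on the Lie algebras. Put $t(x)=\tr(x)\tr(x^{-1})$. This function is invariant under conjugation, scalar multiplication and inverse transposition. At a place $v$ of good reduction, Theorem \ref{frob} defines elements $a_{i,v}=t(\rho_i(\mathrm{Frob}_v))\in F_i$.

\medskip

\noindent\emph{Step 1: the $a_{i,v}$ generate the field $F_i$ over $\F_p$, even if finitely many $v$ are omitted.} If $x$ has characteristic polynomial $T^h-c_1T^{h-1}+\dots+(-1)^hc_h$, then $t(x)=c_1c_{h-1}/c_h$. So $t$ takes every unit value on $\GL_{h_i}(O_{i,\fl})$. By Theorem \ref{open} and Chebotarev's theorem, the field $F'$ generated by the $a_{i,v}$ is dense in $F_{i,\fl}$ for almost all $\fl$. Hence $F_i/F'$ is finite and separable, and almost all places of $F'$ split completely in it. So $F'=F_i$.

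\medskip

\noindent\emph{Step 2: $h_1=h_2$, and there is a field isomorphism $\iota:F_2\to F_1$ with $\iota(a_{2,v})=a_{1,v}$ for almost all $v$.} By Lemma \ref{normalsub} there are two cases.

Suppose first that some $N_\fl$ is scalar. The projectivization of $\rho_{1,\fl}$ is then $f\circ\rho_2$, where $f$ maps $\Gamma_2$ onto an open subgroup $\Delta$ of $\PGL_{h_1}(O_{1,\fl})$. By Lemma \ref{normalsub}, every non-trivial normal subgroup of $\Delta$ is Zariski dense, so it is infinite and has trivial centralizer. The subgroups $f(\Gamma_{2,\fm})$ are normal and commute with each other. So exactly one of them is non-trivial, and $f$ factors through that $\Gamma_{2,\fm}$. It kills the scalars. It kills nothing else in $\Gamma_{2,\fm}$, for otherwise $\Delta$ would have a finite commutator subgroup, by Lemma \ref{normalsub}. Theorem \ref{rigid} now gives $h_1=h_2$ and an isomorphism $F_{2,\fm}\to F_{1,\fl}$ that takes $a_{2,v}$ to $a_{1,v}$ for almost all $v$. By Step 1 it maps $F_2$ onto $F_1$.

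Suppose next that $N_\fl$ is scalar modulo $\fl$ for infinitely many $\fl$. For each large such $\fl$ we obtain a surjection $f:\Gamma_2\to\PGL_{h_1}(O_1/\fl)$. The non-trivial normal subgroups of the target are not solvable and have trivial centralizer. As before, $f$ factors through a single $\Gamma_{2,\fm}$, and then through $\PGL_{h_2}(O_2/\fm)$. The field $O_2/\fm$ must be large, so the proper quotients of this group are abelian, and $f$ induces an isomorphism. Hence $h_1=h_2$, and some isomorphism $O_2/\fm\to O_1/\fl$ takes $a_{2,v}$ to $a_{1,v}$ for all good $v$ not above $\fl$ or $\fm$. As $\fl$ tends to infinity, so does $\fm$. If a polynomial over $\F_p$ vanishes at a finite tuple of the $a_{2,v}$, then it vanishes at the corresponding $a_{1,v}$ modulo infinitely many primes, hence exactly. The converse holds for the same reason. Step 1 gives $\iota$.

\medskip

\noindent\emph{Step 3: $F_1=F_2$ and $\iota$ is the identity.} (Compare the coincidence theorem in the appendix of \cite{df}.) By Theorem \ref{frob}, $a_{i,v}$ has no pole except possibly at the prime of $F_i$ below $v$. By Chebotarev's theorem, $a_{2,v}$ is non-constant for a set of places $v$ of positive Dirichlet density. For these $v$, the inclusion $F_2\subset K$ and the embedding $\iota:F_2\to K$ pull $v$ back to the same place of $F_2$.

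Let $\pi$ and $\pi'$ be the corresponding morphisms of smooth projective curves over $\F_p$. Let $\Fr_p$ be the Frobenius of the target. If $v$ as above has degree $d$ over $\F_p$, then a geometric point over $v$ satisfies $\pi'=\Fr_p^k\pi$ or $\pi=\Fr_p^k\pi'$ for some $0\leq k\leq d/2$. The maps $\pi$ and $\pi'$ have the same inseparable degree, because $F_1$ and $F_2$ are separable over $Q$. So if $\pi\neq\pi'$, none of these equations holds identically, and each has $O(p^k)$ solutions. There would then be $O(p^{d/2})$ such places of degree $d$, a set of density zero. Hence $\pi=\pi'$.

\medskip

\noindent\emph{Step 4: conclusion.} Write $F$, $O$, $h$ and $a_v$ for the common objects, and fix $\fl$. By Chebotarev's theorem, $t\circ\rho_{1,\fl}=t\circ\rho_{2,\fl}$. The function $t$ is constant on scalars, but not on any open subgroup of $\SL_h(F_\fl)$. By Lemma \ref{normalsub}, the projectivizations of $\rho_{1,\fl}$ and $\rho_{2,\fl}$ therefore have the same kernel. Apply Theorem \ref{rigid} to their images. The field automorphism that it provides fixes the $a_v$, so it is the identity. Thus $\rho_{1,\fl}\simeq\rho_{2,\fl}\otimes\eta$ or $\rho_{1,\fl}\simeq\rho_{2,\fl}^\vee\otimes\eta$ for a character $\eta$. If $h=2$ the second case is contained in the first.

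Let $h\geq3$. Choose a good place $v$, above a prime $\fp\neq\fl$ and of residue degree one over it, with $a_v\neq0$. For either module, $c_h$ generates $\fp$, and $0<|c_{h-1}|_\infty<|c_h|_\infty$ by Theorem \ref{frob}. So $c_{h-1}\notin\fp$, and the Frobenius eigenvalues have $\fp$-adic valuations $1,0,\dots,0$. In the second case $\eta(\mathrm{Frob}_v)$ would have valuation $2/h$. An eigenvalue for $E_1$ would then have valuation $2/h-1<0$, which is impossible.

So $\rho_{1,\fl}\simeq\rho_{2,\fl}\otimes\eta$. By Theorem \ref{frob}, $\eta^h(\mathrm{Frob}_v)$ lies in the finite group $O^\times$ for almost all $v$. Hence $\eta$ has finite order. By Theorem \ref{tate}, $E_1$ and $E_2$ are isogenous over $\Kb$, contrary to Definition \ref{normal}.
\end{proof}

\subsection{Proof of Proposition \ref{big}}

Fix $i$ with $h_i\geq2$. Call a closed normal subgroup of $G_K$ \emph{large} if its image under $\rho_i$ contains an open subgroup of $S_i$. The group $G_K$ is large by Theorem \ref{open}. By part 2 of Lemma \ref{normalsub}, the closure of the commutator of two large subgroups is large. So is their intersection, which contains it. For $j\neq i$, the group $\ker\rho_j$ is large. This is Lemma \ref{pair} if $h_j\geq2$, and if $h_j=1$ the kernel contains $[G_K,G_K]$. So $\bigcap_{j\neq i}\ker\rho_j$ is large. This means that $\Gamma$ contains an open subgroup of the factor $S_i$. \hfill$\Box$

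\medskip

\noindent Define $\HH=\prod_\lambda\HH_\lambda$, where
\[\HH_\lambda=\Bigl\{(u,(g_i))\in\OO_\lambda^\times\times\prod_i\GL_{h_i}(O_{i,\lambda})\ :\ \det g_i=\Nm_i(u)\text{ for all }i\Bigr\}.\]
This group is an extension of $\widehat\OO^\times$ by $\prod S_i$. It acts on $E_{\tors}$ through the $g_i$.

\begin{cor}\label{finiteindex}
The subgroup $\HH'=\{(u,g)\in\HH:g\in\Gamma\}$ has finite index in $\HH$.
\end{cor}

\begin{proof}
Its image in $\widehat\OO^\times$ contains the open subgroup $W$ of Lemma \ref{cm}. Its intersection with $\prod S_i$ is open by Proposition \ref{big}.
\end{proof}

\begin{rem}\label{monodromy}
Suppose that all the $E_i$ are Drinfeld modules. Then $\det\rho_i$ is the character of a rank one Drinfeld $O_i$-module \cite{vdh}, so it has finite image on the decomposition groups above $\infty$. As the class group of $O_K$ is finite, the inertia groups generate a subgroup of finite index in the image of $(\det\rho_i)_i$. So $\Gamma$ is commensurable with the image of $\HH$. This identifies the denominators in $\alpha_0(E)$ with the dimensions of the $\lambda$-adic monodromy groups.
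\end{rem}

\section{Theorem \ref{main}: the inequality $\alpha(E)\leq\gamma(E)$}\label{s5}

Take integers $m_i$ as in Proposition \ref{finite}, and fix a prime $\lambda$ that splits completely in $K_0$. For an integer $t\geq1$ put
\[H_t=\prod_iE_i[\lambda^{tm_i}]^{n_i},\qquad L_t=K(H_t).\]
Then $|H_t|=|\lambda|^{t\mu(m)}$. The group $\Gal(L_t/K)$ embeds in $\prod_i\GL_{h_i}(O_i/\lambda^{tm_i}O_i)$. We bound its order in three parts.

The kernel of the determinant has order at most $|\lambda|^{t\sum_i[F_i:Q](h_i^2-1)m_i}$.

In the image of the determinant, consider the subgroup generated by inertia. By Lemma \ref{cm} it lies in the image of $\OO_\lambda^\times=(A_\lambda^\times)^{\G}$. By \eqref{weights} and Lemma \ref{index}, its order is at most $|\lambda|^{|\G|+t\Phi(m)}$.

The remaining quotient is the Galois group of an everywhere unramified abelian extension of $K$. By class field theory it has at most $c$ generators, with $c$ depending only on $K$. Its exponent is $O(t)$, because $(A/\lambda^a)^\times$ is killed by $(|\lambda|-1)p^e$ as soon as $p^e\geq a$. So its order is $O(t^c)$.

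Altogether $[L_t:K]\ll t^c|\lambda|^{t\delta(m)}$. Letting $t\to\infty$ gives $\gamma(E)\geq\mu(m)/\delta(m)=\alpha(E)$. \hfill$\Box$

\section{Theorem \ref{main}: reduction to the $\lambda$-adic case}\label{s6}

Write $\alpha=\alpha(E)$. Call a subgroup of $E_{\tors}$ \emph{standard} if it has the form $\prod H_i^{n_i}$, where $H_i$ is a finite $O_i$-submodule of $E_{i,\tors}$. For a group $G$ acting on $E_{\tors}$, let $G(H)$ be the subgroup that fixes $H$ pointwise.

\begin{prop}\label{local}
There is $c>0$ such that, for every prime $\lambda$ and every standard $H\subset E[\lambda^\infty]$,
\[[\HH_\lambda:\HH_\lambda(H)]\geq c\,|H|^{1/\alpha}.\]
\end{prop}

\noindent We prove this in the next section. Let us first deduce that $\gamma(E)\leq\alpha$.

Let $L/K$ be finite. The group $E(L)_{\tors}$ is an increasing union of standard subgroups, so it suffices to bound one such subgroup $H$. Write $H=\bigoplus_{\lambda\in\Lambda}H_\lambda$ with all $H_\lambda\neq0$. By Corollary \ref{finiteindex},
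\[[L:K]\geq[\Gamma:\Gamma(H)]\geq[\HH':\HH'(H)]\gg[\HH:\HH(H)]=\prod_{\lambda\in\Lambda}[\HH_\lambda:\HH_\lambda(H_\lambda)]\geq c^{|\Lambda|}|H|^{1/\alpha}.\]
Let $\varepsilon>0$. We have $|H_\lambda|\geq|\lambda|$, and $c\geq|\lambda|^{-\varepsilon}$ for all but finitely many $\lambda$. So $c^{|\Lambda|}\gg|H|^{-\varepsilon}$, and $[L:K]\gg|H|^{1/\alpha-\varepsilon}$. As $\varepsilon$ is arbitrary, $\gamma(E)\leq\alpha$.

\section{Theorem \ref{main}: the $\lambda$-primary torsion}\label{s7}

Fix $\lambda$ and a uniformizer $\varpi$ of $A_\lambda$. Let $\val$ be the valuation on the algebraic closure of $Q_\lambda$ with $\val(\varpi)=1$. Put $N=|\lambda|$ and $b=|\G|$. In this section the implied constants are independent of $\lambda$, $m$ and $H$.

\subsection{The torus}

For $m\in\R_{\geq0}^I$ put
\[T(m)=\{u\in\OO_\lambda^\times:\ \val(\chi_\iota(u)-1)\geq m_\iota\text{ for all }\iota\in I\}.\]
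We need the lower bound of Lemma \ref{index} at all primes, including the wildly ramified ones. The basis $(\psi_j)$ need not be compatible with the decomposition group, so we use it only as a system of analytic coordinates.

\begin{prop}\label{torus}
We have $[\OO_\lambda^\times:T(m)]\gg N^{\Phi(m)}$.
\end{prop}

\begin{proof}
Take $\psi_j$ and $\nu_j$ as in Lemma \ref{pivot}, and let $r$ be the number of non-zero $\nu_j$. Choose a basis $\beta_1,\dots,\beta_b$ of $\OO_\lambda$ over $A_\lambda$. The map $x\mapsto u(x)=1+\varpi\sum x_k\beta_k$ identifies $A_\lambda^b$ with $U^1=1+\varpi\OO_\lambda$ and preserves the normalized Haar measures. Let $\widetilde O$ be the valuation ring of the completion of $K_0$, and put
\[z_j(x)=\bigl(\psi_j(u(x))-1\bigr)/\varpi.\]
This is a power series over $\widetilde O$ whose terms of degree $k$ are divisible by $\varpi^{k-1}$. By \eqref{equiv},
\begin{equation}\label{box}
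u(x)\in T(m)\quad\Longrightarrow\quad\val(z_j(x))\geq\nu_j-1\ \text{ for all }j.
\end{equation}

The linear part of $(z_j)$ is the product of the matrices $(\psi_j(\sigma))$ and $(\sigma\beta_k)$. The first has determinant prime to $p$. Put $d=\lceil\val\det(\sigma\beta_k)\rceil$. This integer depends only on $\lambda$, and it is $0$ if $\lambda$ is unramified in $K_0$. Expand each $z_j$ in a basis of $\widetilde O$ over $A_\lambda$. By multilinearity of the determinant, we can select one component $w_j$ of each $z_j$ so that the linear part $M$ of $w=(w_j):A_\lambda^b\to A_\lambda^b$ satisfies $\val(\det M)\leq d$.

Write $w(x)=Mx+\varpi R(x)$, where $R$ has integral coefficients and only terms of degree at least two. For $x,x'\in\varpi^dA_\lambda^b$ we have $\val(R(x)-R(x'))\geq d+\val(x-x')$. Also $\varpi^dM^{-1}$ is integral. So $M^{-1}w$ is an isometry of $\varpi^dA_\lambda^b$ onto itself. For every box $B\subset A_\lambda^b$ it follows that
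\begin{equation}\label{volume}
\mathrm{vol}\{x\in\varpi^dA_\lambda^b:\ w(x)\in B\}\leq N^d\,\mathrm{vol}(B).
\end{equation}

Suppose that $\lambda$ is ramified in $K_0$. The right side of \eqref{box} gives $\val(w_j(x))\geq\lfloor\nu_j\rfloor-1\geq\nu_j-2$. By \eqref{volume}, the intersection of $T(m)$ with $1+\varpi^{d+1}\OO_\lambda$ has index at least $N^{\Phi(m)-2b-(b+1)d}$ in that group. This suffices, because only finitely many primes ramify.

Suppose that $\lambda$ is unramified. Then $d=0$ and $\val$ takes integer values on $\widetilde O$, so \eqref{box} gives $\val(w_j(x))\geq\lceil\nu_j\rceil-1$. Hence
\[[U^1:U^1\cap T(m)]\geq N^{\Phi(m)-r}.\]
It remains to show that $[\OO_\lambda^\times:U^1T(m)]\gg N^r$. The group $\OO_\lambda^\times/U^1$ is the group of rational points of a torus over $A/\lambda$ with character group $X$. It has at least $(N-1)^b$ elements. The image of $T(m)$ is killed by the $\chi_\iota$ with $m_\iota>0$, and hence by their Frobenius conjugates, which are again weights. These characters cut out a subgroup defined over $A/\lambda$, of dimension at most $b-r$. Its number of components is bounded independently of $\lambda$, since $I$ has finitely many subsets. So it has $O((N+1)^{b-r})$ rational points, as required.
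\end{proof}

\subsection{Proof of Proposition \ref{local}}

Let $H=\prod H_i^{n_i}$, and let $\fl$ be a prime of $O_i$ above $\lambda$. Put $|\fl|=|O_i/\fl|$ and $h=h_i$. For a suitable basis $e_1,\dots,e_h$ of the $\fl$-adic Tate module, the $\fl$-primary part of $H_i$ is
\[H_{i,\fl}=\bigoplus_{k=1}^h(\fl^{-a_k}O_{i,\fl}/O_{i,\fl})\,e_k,\qquad a_1\geq\dots\geq a_h\geq0.\]
Put $a_{i,\fl}=a_h$. The subgroup $P\subset\GL_h(O_{i,\fl})$ that fixes $H_{i,\fl}$ is defined by the congruences $ge_k\equiv e_k\bmod\fl^{a_k}$. Among all integral matrices, these congruences define a set of measure $|H_{i,\fl}|^{-h}$, while the invertible matrices have measure more than $1/4$. So $P$ has index at least $\frac14|H_{i,\fl}|^h$. Moreover $\det P$ is the group of units congruent to $1$ modulo $\fl^{a_{i,\fl}}$. Therefore
\begin{equation}\label{sl}
[\SL_h(O_{i,\fl}):P\cap\SL_h(O_{i,\fl})]\geq\tfrac14\,|H_{i,\fl}|^h\,|\fl|^{-a_{i,\fl}}.
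\end{equation}

Each embedding $\theta$ of $F_i$ induces a prime $\fl$ above $\lambda$. If $\fl$ has ramification index $e$ and residue degree $f$, it is induced by $ef$ embeddings. For these put $m_{i,\theta}=a_{i,\fl}/e$. Then
\[\prod_\fl|\fl|^{a_{i,\fl}}=N^{\sum_\theta m_{i,\theta}},\qquad|H_i|=N^{h_i\sum_\theta m_{i,\theta}+x_i}\quad\text{with }x_i\geq0.\]
By the description of $\det P$ and by \eqref{weights}, the image of $\HH_\lambda(H)$ in $\OO_\lambda^\times$ is $T(m)$. The kernel of this projection is the product of the groups $P\cap\SL$. The number of pairs $(i,\fl)$ is at most $|I|$. So Proposition \ref{torus} and \eqref{sl} give
\[[\HH_\lambda:\HH_\lambda(H)]\gg N^{\delta(m)+\sum_ih_ix_i},\qquad\text{while}\qquad|H|=N^{\mu(m)+\sum_in_ix_i}.\]
By definition $\mu(m)\leq\alpha\,\delta(m)$. At the vector whose only non-zero coordinate is a $1$ at $(i,\theta)$, we have $\mu=n_ih_i$ and $\delta\leq h_i^2$. So also $n_i\leq\alpha h_i$. The index is therefore $\gg|H|^{1/\alpha}$. This proves Proposition \ref{local}, and with it Theorem \ref{main}. \hfill$\Box$

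\section{The special cases}\label{s8}

\subsection{The case without $p$-torsion: Corollary \ref{saturated}}

Let $\mathbf 1_J$ be the indicator vector of $\{(i,\theta):i\in J\}$. Then $\mu(\mathbf 1_J)=\sum_{i\in J}n_ir_i$ and $\Phi(\mathbf 1_J)\leq\rk X_J$. So $\alpha(E)\geq\alpha_0(E)$.

Suppose that no $X/X_J$ has $p$-torsion. Take $m$ as in Proposition \ref{finite}, numbered so that $m_1\geq\dots\geq m_s\geq m_{s+1}=0$, and put $J_k=\{1,\dots,k\}$. There is a basis $(\psi_j)$ of $X\otimes\Z_{(p)}$ adapted to the flag $(X_{J_k}\otimes\Z_{(p)})_k$. Put $\nu_j=m_k$ if $\psi_j$ first appears at step $k$, and $\nu_j=0$ if it never appears. The maximum of a seminorm on a lattice is attained on any generating set, so \eqref{diag} holds. Hence
\[\Phi(m)=\sum_k(m_k-m_{k+1})\rk X_{J_k}.\]
So $\mu(m)$ and $\delta(m)$ are combinations, with the same non-negative coefficients, of the numerators and denominators in $\alpha_0(E)$. This is the Abel summation used in \cite{ratazzi}, and it gives $\alpha(E)\leq\alpha_0(E)$. For the last assertion take $K_0=Q$. Then $X=\Z$ and every weight is $1$. \hfill$\Box$

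\subsection{Artin--Schreier fields: Theorem \ref{failure}}

By Riemann--Roch there are $f_1,\dots,f_n\in A$ whose pole orders at $\infty$ are distinct and prime to $p$. Let $K_0$ be obtained by solving the equations $y_k^p-y_k=f_k$. Every non-zero $\F_p$-linear combination of the $f_k$ has pole order prime to $p$. So $\G\simeq\F_p^n$, and the $s$ subfields $F_i$ of degree $p$ are totally ramified at $\infty$.

Let $E_i$ be a rank one Drinfeld $O_i$-module. As an $A$-module it has rank $p$. The $E_i$ are pairwise non-isogenous, because their endomorphism fields are distinct. The weights of $E=\prod E_i$ are the indicator functions of the $ps$ affine hyperplanes of $\F_p^n$. Decomposing into complex characters of $\G$ gives $\rk X_J=1+(p-1)|J|$. Hence $\alpha_0(E)<p/(p-1)$.

The lattice dual to $X$ is the group ring $\Z[\G]$. If $g_1,\dots,g_n$ generate $\G$, it has the basis
\[y_e=\prod_k(g_k-1)^{e_k},\qquad0\leq e_k\leq p-1.\]
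Put $|e|=\sum e_k$. For a weight $\chi$, the number $\langle\chi,y_e\rangle$ is a coefficient of the image of $y_e$ in $\Z[\Z/p\Z]$ under a linear form on $\G$. This image lies in $\mathfrak a^{|e|}$, where $\mathfrak a$ is the augmentation ideal. For a generator $g$ of $\Z/p\Z$, the element $(g-1)^p$ is divisible by $p$ and has augmentation $0$. So $\mathfrak a^p\subset p\,\mathfrak a$, and $\mathfrak a^{1+k(p-1)}\subset p^k\mathfrak a$ for all $k$. It follows that $|\langle\chi,y_e\rangle|_p\leq p^{1-|e|/(p-1)}$.

For the vector $\mathbf 1$ with all coordinates $1$ we obtain
\[\delta(\mathbf 1)=\Phi(\mathbf 1)\leq\sum_ep^{1-|e|/(p-1)}=p\beta^n,\qquad\mu(\mathbf 1)=ps\geq p^n.\]
Theorem \ref{main} gives the stated bound. \hfill$\Box$

\subsection{Rank two: Theorem \ref{ranktwo}}

Let $K_0$ be the compositum of the $F_i$, and let $\epsilon_i:\G\to\{\pm1\}$ be the character of $F_i$. The weights are the functions $(1\pm\epsilon_i)/2$.

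\medskip

\noindent 1. If $p$ is odd, $X_J\otimes\Z_{(p)}$ is spanned by $1$ and the $\epsilon_i$ with $i\in J$. These remain distinct characters modulo $p$, so they are linearly independent modulo $p$. Corollary \ref{saturated} gives $\gamma(E)=\max_J2|J|/(|J|+1)=2s/(s+1)$.

\medskip

\noindent 2. Here $\G=\F_2^n$, and the weights are the indicator functions of all affine hyperplanes. The affine group permutes them transitively. By \eqref{symmetry}, $\gamma(E)=(2^{n+1}-2)/\Phi(\mathbf 1)$.

Let $x_1,\dots,x_n:\G\to\{0,1\}\subset\Z$ be the coordinates. The monomials $x^R=\prod_{k\in R}x_k$, for $R\subset\{1,\dots,n\}$, form a basis of $X$. The lattice spanned by the weights is generated by $1$ and the functions
\[\frac12\Bigl(1-\prod_{k\in T}(1-2x_k)\Bigr)=\sum_{\emptyset\neq R\subset T}(-2)^{|R|-1}x^R\qquad(T\neq\emptyset).\]
This system is triangular. So the lattice has the basis formed by $1$ and the $2^{|R|-1}x^R$ with $R\neq\emptyset$. Hence
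\[\Phi(\mathbf 1)=1+\sum_{R\neq\emptyset}2^{1-|R|}=2(3/2)^n-1.\]

\medskip

\noindent 3. Let $\gamma_n$ be the exponent found in part 2. Such products exist for every $n$, by the previous subsection. We have $\gamma_n\sim(4/3)^n$, which proves optimality. We also have $\gamma_n\leq\frac32(4/3)^n$ for all $n\geq1$.

For the upper bound, take $m=(m_i)$ as in Proposition \ref{finite}, and choose $n$ with $2s\leq2^n<4s$. Let $f:\F_2^n\to\G$ be a uniformly random homomorphism. Call $i$ \emph{good} if $\epsilon_i\circ f$ is non-trivial and differs from every other $\epsilon_j\circ f$. Each $i$ is good with probability at least $1-s2^{-n}\geq1/2$. So we can fix $f$ such that the good indices carry at least half of $\sum m_i$.

The weights with good index pull back under $f$ to indicator functions of distinct affine hyperplanes of $\F_2^n$. Give these hyperplanes the coefficients $m_i$, and give the others the coefficient $0$. This defines a vector $m'$ for the product of part 2, whose functions we denote by $\mu'$ and $\Phi'$. By Corollary \ref{properties}, $\Phi'(m')\leq\Phi(m)$. Thus
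\[\mu(m)\leq2\mu'(m')\leq2\gamma_n\Phi'(m')\leq2\gamma_n\Phi(m).\]
Finally $\gamma(E)\leq3(4/3)^n<3(4s)^{\log_2(4/3)}=\frac{16}3\,s^{\log_2(4/3)}$. \hfill$\Box$

\end{document}
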